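\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}

\title{On the occurrence of groups of odd order as class groups of orders in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11R29, 11R54, 11N36, 11R45}}

\begin{abstract}
\noindent We consider the question which finite abelian groups are class groups of
orders in number fields. It is shown that for a prime $q$ all elementary abelian
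$q$-groups are class groups of orders in $\Q(\zeta_{81})^+$ if and only if $q\le 3$ or
$q\equiv 1({\rm mod~}3)$, and that no finite set of number fields yields all finite
abelian groups. For an odd prime $\ell$, the orders in the cyclotomic
$\Z_\ell$-extension of $\Q$ yield all finite abelian $\ell$-groups if and only if
Weber's class number conjecture holds for $\ell$. Furthermore, under the Generalized
Riemann Hypothesis (GRH), the general question is reduced to the existence of
$S_n$-fields of large prime degree and class number one.
\end{abstract}

\section{Introduction}
Let $K$ be a number field with ring of integers $\OO_K$ and let $\OO$ be an order in
$K$, that is, a subring of finite index in $\OO_K$. The class group $\Pic(\OO)$ is the
group of invertible fractional ideals of $\OO$ modulo the principal ones. It is finite
and maps onto the class group ${\rm Cl}(K)$ of $K$. It is an open problem whether every
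finite abelian group is of the form ${\rm Cl}(K)$, and the problem remains open if one
allows all the groups $\Pic(\OO)$. This paper deals with the latter version.

Claborn \cite{Claborn} proved that every abelian group is the class group of some
Dedekind domain. In number fields one can prescribe the $\ell$-part of the class group
(Yahagi \cite{Yahagi}), or the whole class group after inverting finitely many primes
(Perret \cite{Perret}). Neither approach controls the full class group of an order.
What makes orders attractive is that one can keep $K$ fixed and vary the conductor. The
class group is then governed by the index of the unit group modulo the conductor, and so
one is led to variations of Artin's primitive root conjecture, cf.\ Lenstra
\cite{Lenstra} and Roskam \cite{Roskam1, Roskam2}.

The classical variations concern groups of order $p-1$ or $p+1$, with $p$ a prime. These
orders are even for odd $p$, so using many such primes forces the 2-rank of the class
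group to be large. To obtain groups of odd order and large rank one has to work with
groups of order $p^2+p+1$ or more. Our first result does this unconditionally.

Throughout, $\ell$ is an odd prime and $B_t$ is the subfield of degree $\ell^t$ of
$\Q(\zeta_{\ell^{t+1}})$.

\begin{Thm}
\label{elem}
Suppose that $B_3$ has class number one.\\
{\rm 1)} Let $G$ be a finite abelian group of squarefree exponent such that every prime
divisor $q$ of $|G|$ satisfies $q=2$, $q=\ell$ or $q\equiv 1({\rm mod~}\ell)$. Then $G$
is the class group of an order in $B_3$.\\
{\rm 2)} If $q$ is any other prime and $k>\ell^3(\ell^3+3)$, then $(\Z/q\Z)^k$ is not
the class group of an order in $B_3$.
\end{Thm}
For $\ell=3$ we have $B_3=\Q(\zeta_{81})^+$, which has class number one \cite{Linden}.
\begin{Cor}
Let $q$ be a prime. All the groups $(\Z/q\Z)^k$, $k\ge 1$, are class groups of orders in
$\Q(\zeta_{81})^+$ if and only if $q\le 3$ or $q\equiv 1({\rm mod~}3)$.
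\end{Cor}

Part 2 of Theorem \ref{elem} is an instance of an obstruction that is present in every
number field. For a finite abelian group $A$ and a prime power $q^j$ we put
$\rk_{q^j}A=\dim_{\F_q}(q^{j-1}A/q^jA)$.
\begin{Thm}
\label{obstr}
Let $K$ have degree $n$, let $q$ be an odd prime and $j\ge 1$. Suppose that
$q^j\nmid (b^m-1)/(b-1)$ whenever $b$ is a prime power and $m$ is an odd divisor of the
residue degree of a prime of $K$. Then every order $\OO$ in $K$ satisfies
$$\rk_{q^j}\Pic(\OO)\le \rk_q{\rm Cl}(K)+n\big(\rk_2\Pic(\OO)+n+3\big).$$
\end{Thm}
\begin{Cor}
\label{finite}
Given finitely many number fields, there is a finite abelian $3$-group that is not the
class group of an order in any of them. If every finite abelian $3$-group is the class
group of an order, then infinitely many number fields have class number a power of $3$.
\end{Cor}
As far as I know the last conclusion is unproved. Thus passing to orders does not free
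the problem from questions of class number one type, and I do not solve it in general.
The remaining results show that such questions are essentially the only obstacle.

Weber's conjecture for $\ell$ asserts that every $B_t$ has class number one (see
\cite{BPR} for heuristics).
\begin{Thm}
\label{weber}
The following statements are equivalent.\\
{\rm 1)} Every field $B_t$ has class number one.\\
{\rm 2)} Every finite abelian $\ell$-group is the class group of an order in some $B_t$.
\end{Thm}
By an $S_n$-field we mean a field of degree $n$ whose normal closure has Galois group
$S_n$.
\begin{Thm} {\rm (GRH)}.
\label{sym}
For every $e\ge 1$ there is an $n_0(e)$ with the following property. If $n\ge n_0(e)$ is
coprime to $e$ and $K$ is an $S_n$-field of class number one, then every finite abelian
group of exponent dividing $e$ is the class group of an order in $K$.
\end{Thm}
\begin{Cor} {\rm (GRH)}.
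If for infinitely many primes $n$ there is an $S_n$-field of class number one, then every
finite abelian group is the class group of an order in a number field.
\end{Cor}
Only one field is needed in each of these degrees, whereas the heuristics of Cohen and
Martinet \cite{CM} suggest that there are infinitely many.

The construction follows the plan that Gupta and Murty \cite{GM} used for Artin's
conjecture: a sieve removes the small prime factors of the index, and a counting argument
removes the large ones. Their counting argument shows that a group of rank $r$ usually
has at least about $p^{r/(r+1)}$ elements modulo $p$, which is far too few in a group of
order $p^2+p+1$. We replace it by Lemma \ref{count}. The proof of that lemma is Laurent's
interpolation determinant argument \cite{Laurent}, with Philippon's zero estimate
\cite{Philippon}, in which the analytic estimate is replaced by divisibility as in
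Gallagher's larger sieve \cite{Gallagher} and Heath-Brown's determinant method \cite{HB}.
No originality is claimed for the lemma itself.

\section{Preliminaries on orders}
We write $U=\OO_K^*$. If $\mathfrak f$ is a non-zero ideal of $\OO_K$ contained in the
order $\OO$, then there is an exact sequence
\begin{equation}
\label{exact}
U\longrightarrow (\OO_K/\mathfrak f)^*/(\OO/\mathfrak f)^*\longrightarrow
\Pic(\OO)\longrightarrow {\rm Cl}(K)\longrightarrow 1.
\end{equation}
For the conductor this is proved in \cite[Chapter I, \S 12]{Neukirch}, and the second
group does not change if the conductor is replaced by a smaller ideal.

For a non-zero ideal $\ga$ of $\OO_K$ put
$$T(\ga)=(\OO_K/\ga)^*/(\Z/(\ga\cap\Z))^*.$$
If $K$ has class number one and $\ga_0,\dots,\ga_k$ have pairwise coprime norms, then
(\ref{exact}) and the Chinese remainder theorem give
\begin{equation}
\label{coker}
\Pic(\Z+\ga_0\cdots\ga_k)\cong{\rm coker}\big(U\to T(\ga_0)\times\cdots\times T(\ga_k)\big).
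\end{equation}

\begin{Def}
Let $s$ be a prime power and $Q$ a positive multiple of $s$. An ideal $\ga$ is
$(s,Q)$-good if its norm is coprime to $Q$, the group $T(\ga)$ is cyclic of order $sw$
with $(w,Q)=1$, and the index of the image of $U$ in $T(\ga)$ divides $s$.

A homomorphism $\psi:U\to\Z/s\Z$ is attainable if for every positive multiple $Q$ of $s$
there is an $(s,Q)$-good ideal $\ga$ such that $\psi$ is the composite of $U\to T(\ga)$
and a surjection $T(\ga)\to\Z/s\Z$.
\end{Def}
If $s|Q|Q'$, then an $(s,Q')$-good ideal is $(s,Q)$-good. So in looking for good ideals
we may always replace $Q$ by a multiple.

\begin{Lem}
\label{assemble}$~$\\
{\rm 1)} If there is an $(s,Q)$-good ideal for every $Q$, then some $\psi:U\to\Z/s\Z$ is
attainable. If these ideals can be chosen such that a fixed $u\in U$ generates
$T(\ga)/T(\ga)^s$, then we may require that $\psi(u)$ generates $\Z/s\Z$.\\
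{\rm 2)} Suppose that $K$ has class number one. Let $\ga_0$ be a non-zero ideal and let
$\psi_i:U\to\Z/s_i\Z$, $1\le i\le k$, be attainable, with repetitions allowed. Then the
cokernel of
$$U\to T(\ga_0)\times\Z/s_1\Z\times\cdots\times\Z/s_k\Z$$
is the class group of an order in $K$.
\end{Lem}
{\it Proof}. 1) Take $Q=N!$ with $N\ge s$. Since ${\rm Hom}(U,\Z/s\Z)$ is finite, the
same homomorphism arises for infinitely many $N$.\\
2) Choose successively an $(s_i,Q_i)$-good ideal $\ga_i$ inducing $\psi_i$, where $Q_i$
is divisible by $s_1\cdots s_k$ and, for all $h<i$, by $|T(\ga_h)|$ and the norm of
$\ga_h$. Write $|T(\ga_i)|=s_iw_i$. A prime divisor of $w_i$ divides neither $s_i$ nor the
order of any other factor in (\ref{coker}), and it does not divide the index of $U$ in
$T(\ga_i)$. Hence it does not divide the order of the cokernel. We may therefore replace
each $T(\ga_i)$, $i\ge 1$, in (\ref{coker}) by its quotient $\Z/s_i\Z$. \qed

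\subsection{Preliminaries on units and cyclotomic fields}
The next lemma is an analogue of Dirichlet's observation that the orders of conductor
$5^a$ in $\Q(\sqrt 5)$ have class number one.
\begin{Lem}
\label{absorb}
Suppose that $K=B_t$, $t\ge 1$, has class number one and let $j\ge 1$. For all large $a$
the map $U\to T(\ell^a\OO_K)$ is surjective and its kernel is contained in
$\pm U^{\ell^j}$.
\end{Lem}
{\it Proof}. Put $d=\ell^t$ and $T=T(\ell^a\OO_K)$. As $\ell$ is totally ramified in $K$,
we have $|T|=\ell^{a(d-1)}$. The cokernel of $U\to T$ is the ray class group modulo
$\ell^a\OO_K$, divided by the classes of the rational integers. Let $M/K$ be the
corresponding class field. Then $M/\Q$ is Galois, of $\ell$-power degree and unramified
outside $\ell$. By the Kronecker--Weber theorem its maximal abelian subfield is cyclic
over $\Q$. An $\ell$-group with cyclic abelianization is cyclic, so $M=B_{t'}$ for some
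$t'\ge t$.

The ideal $(1+\ell)\OO_K$ has trivial Artin symbol in $M/K$. On $B_{t+1}$ its Artin symbol
is induced by $\zeta\mapsto\zeta^{(1+\ell)^d}$, with $\zeta=\zeta_{\ell^{t+2}}$, and so has
order $\ell$. Hence $t'=t$ and $U\to T$ is surjective.

If $x\equiv 1$ modulo the prime above $\ell$, then $x^{d}\equiv 1({\rm mod~}\ell\OO_K)$.
So the exponent of $T$ divides $\ell^{a+t}$. Now $T$ is a quotient of
$U/\{\pm1\}\cong\Z^{d-1}$. Let $\ell^{e_1},\dots,\ell^{e_{d-1}}$ be the elementary
divisors of the kernel. Then $\sum e_i=a(d-1)$ and $e_i\le a+t$, whence
$e_i\ge a-(d-2)t$. It suffices to take $a\ge j+dt$. \qed\\

\noindent For Theorem \ref{sym} we need to know that certain radicals are independent of
all congruence conditions, cf.\ Schinzel's work on abelian binomials \cite{Schinzel}. If
$K$ is an $S_n$-field, we denote its normal closure by $\tilde K$ and the images of
$u\in K$ under the $n$ embeddings by $u_1=u,u_2,\dots,u_n$.
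\begin{Lem}
\label{radical}
Let $K$ be an $S_n$-field with $n\ge 7$ and let $q\nmid n$ be a prime. Suppose that
$u\in K$ has norm $1$ and is not a $q$th power in $K$. If $1\le m<n$, then $u_1\cdots u_m$
is not a $q$th power in $\tilde K\Q^{\rm ab}$.
\end{Lem}
{\it Proof}. Put $E=\tilde K\Q^{\rm ab}$, so that ${\rm Gal}(E/\Q^{\rm ab})=A_n$. Suppose
that $u_1\cdots u_m$ is a $q$th power in $E$. Then so are all its conjugates, and on
dividing two of them we find that $u_1/u_2=z^q$ with $z\in E$.

The pointwise stabilizer of $\{1,2\}$ in $A_n$ is the perfect group $A_{n-2}$. On it
$g\mapsto g(z)/z$ is a homomorphism to the roots of unity, so it fixes $z$. Take the norm
from the fixed field of $A_{n-2}$ to $K\Q^{\rm ab}$. This shows that
$u_1^{n-1}/(u_2\cdots u_n)=u^n$ is a $q$th power in $K\Q^{\rm ab}$. As $q\nmid n$, we get
$u=y^q$ with $y\in K\Q^{\rm ab}$.

Thus $K(y)/K$ is abelian of degree $q$, which forces $\zeta_q\in K$. Since
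$K\cap\Q^{\rm ab}=\Q$, we infer that $q=2$ and that $K(y)=K(\sqrt c)$ with $c\in\Q^*$. So
$u/c$ is a square in $K$. On taking norms and using that $n$ is odd we see that $c$ is a
square in $\Q$. Then $u$ is a square in $K$, a contradiction. \qed

\section{Proof of Theorem \ref{obstr}}
{\it Proof of Theorem} \ref{obstr}. Apply (\ref{exact}) with $\mathfrak f=f\OO_K$, where
$f$ is the index of $\OO$ in $\OO_K$. The second group in (\ref{exact}) is a product
$T=\prod_{p|f}T_p$, according to the decomposition of $\OO_K/\mathfrak f$ into its
$p$-primary parts. The unit group of a finite commutative ring of $p$-power order is the
product of a $p$-group and the multiplicative groups of its residue fields. Hence the
prime-to-$p$ part of $T_p$ is
\begin{equation}
\label{local}
\prod_{\mathfrak m}\Big(\prod_{\gp|\mathfrak m}(\OO_K/\gp)^*\Big)\Big/(\OO/\mathfrak m)^*,
\end{equation}
where $\mathfrak m$ runs over the maximal ideals of $\OO$ containing $p$. In particular
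$\rk_qT_p\le n$ if $p\ne q$. As $T_q$ is a quotient of $(\OO_K\otimes\Z_q)^*$, we have
$\rk_qT_q\le 2n$.

Suppose that $p\nmid 2q$ and that $|T_p|$ is odd. Each $(\OO_K/\gp)^*$ has even order, so
there is only one $\gp$ above each $\mathfrak m$. The corresponding factor of
(\ref{local}) is cyclic of order $(b^m-1)/(b-1)$, where $b=|\OO/\mathfrak m|$ and $m$
divides the residue degree of $\gp$. This order is odd, so $m$ is odd. The hypothesis now
gives $\rk_{q^j}T_p=0$.

Let $N$ be the number of primes $p$ for which $|T_p|$ is even. By the above
$\rk_{q^j}T\le n(N+3)$. Since $U$ is generated by at most $n$ elements, (\ref{exact})
gives $N\le\rk_2T\le\rk_2\Pic(\OO)+n$. Finally, if $A$ is the image of $T$ in $\Pic(\OO)$,
then $q^{j-1}\Pic(\OO)/q^{j-1}A$ is a quotient of ${\rm Cl}(K)$. Hence
$\rk_{q^j}\Pic(\OO)\le\rk_{q^j}T+\rk_q{\rm Cl}(K)$, and the result follows. \qed\\

\noindent We will repeatedly use the following elementary fact, in which $\nu_q$ is the
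$q$-adic valuation: if $q$ is an odd prime and $1<b\equiv 1({\rm mod~}q)$, then
\begin{equation}
\label{lte}
\nu_q\Big({b^m-1\over b-1}\Big)=\nu_q(m).
\end{equation}

\noindent {\it Proof of Corollary} \ref{finite}. If $m$ is odd and $3|b^m-1$, then
$b\equiv 1({\rm mod~}3)$. So by (\ref{lte}) the hypothesis of Theorem \ref{obstr} holds
with $q=3$ as soon as $3^j>n$. For $j$ and $k$ large, the group $(\Z/3^j\Z)^k$ therefore
occurs in none of the given fields. The second assertion follows from the first, because
${\rm Cl}(K)$ is a $3$-group whenever $\Pic(\OO)$ is. \qed

\section{The index of the unit group}
We use the following special case of Philippon's zero estimate.
\begin{Lem} {\rm \cite[Th\'eor\`eme 2.1]{Philippon}}.
\label{zero}
Let $\Sigma\subset(\mathbb C^*)^n$ be a finite set containing the identity and let
$D\ge 1$. Suppose that a non-zero polynomial of degree at most $D$ in each variable
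vanishes at all products of $n$ elements of $\Sigma$. Then $\Sigma$ is covered by at most
$c(n)D^n$ cosets of some proper algebraic subgroup of $(\mathbb C^*)^n$, where $c(n)\ge 1$
depends only on $n$.
\end{Lem}

\begin{Lem}
\label{count}
Let $L$ be a number field and let $\Gamma\subset(\OO_L^*)^n$ be a free abelian group of
rank $r\ge 1$. Suppose that the coordinates of every non-trivial element of $\Gamma$ are
multiplicatively independent. For $y\ge 1$, the number of primes $\gP$ of $L$ for which
the reduction of $\Gamma$ modulo $\gP$ has at most $y$ elements is
$O_{L,\Gamma}(y^{1/n+1/r})$.
\end{Lem}
{\it Proof}. Put $D=\lceil(2y)^{1/n}\rceil$ and $N=D^n$. Let $S$ be the least positive
integer with $S^r>c(n)N$. Choose a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma$ and put
$$\Sigma=\{\gamma_1^{s_1}\cdots\gamma_r^{s_r}:0\le s_i<S\}.$$
Every proper algebraic subgroup lies in the kernel of a non-trivial character, and so
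meets $\Gamma$ trivially. The $S^r$ elements of $\Sigma$ therefore lie in distinct cosets
of any such subgroup.

By Lemma \ref{zero} the $N$ monomials of degree less than $D$ in each variable are
linearly independent as functions on the set of products of $n$ elements of $\Sigma$. So
we can select $N$ of these products such that the matrix of values of the monomials, with
one row for each selected point, has determinant $\Delta\ne 0$. The entries lie in
$\OO_L$ and their conjugates have absolute value $\exp(O(DS))$. Hence
$$\log|N_{L/\Q}(\Delta)|\ll N\log N+NDS\ll NDS.$$

If $\Gamma$ has at most $y$ elements modulo $\gP$, then the rows fall into at most $y$
classes modulo $\gP$. In each class subtract one row from all the others. This produces
at least $N-y\ge N/2$ rows that vanish modulo $\gP$, so $\nu_{\gP}(\Delta)\ge N/2$. The
number of such $\gP$ is thus $O(DS)=O(y^{1/n+1/r})$. \qed\\

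\noindent Let $\beta_\kappa$ denote the sifting limit of Rosser's sieve in dimension
$\kappa$. All we need is that it is finite and that $\beta_1=2$, see \cite{Iwaniec}.
\begin{Lem}
\label{sieve}
Let $f$ be a product of $\kappa\ge 1$ distinct cyclotomic polynomials, let $Q$ be
divisible by all primes up to $1+\deg f$, and let $0<\theta<1/(2\beta_\kappa)$. Let
$\cal P$ be one of the following sets.\\
{\rm 1)} The primes in a reduced residue class modulo $Q$.\\
{\rm 2)} {\rm (GRH)}. The primes $p\nmid Q$ with a given Frobenius class in a finite
Galois extension $L/\Q$ that is unramified at all primes not dividing $Q$.\\
Then for large $x$ there are $\gg x/\log^{\kappa+1}x$ primes $p\le x$ in $\cal P$ such that
every prime factor of $f(p)$ either divides $Q$ or is at least $x^\theta$.
\end{Lem}
{\it Proof}. Let $\delta$ be the density of $\cal P$. For squarefree $d$ coprime to $Q$,
let $\rho(d)$ be the number of roots of $f$ modulo $d$. These roots are coprime to $d$.
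Write
$$\#\{p\le x:p\in{\cal P},~d|f(p)\}={\rho(d)\over\varphi(d)}\,\delta\,{\rm Li}(x)+R_d.$$
For primes $\lambda\nmid Q$ we have $\rho(\lambda)<\lambda-1$. By Mertens' theorem for
arithmetic progressions there is a constant $c>0$ with
$$V(z):=\prod_{\lambda<z,~\lambda\nmid Q}\Big(1-{\rho(\lambda)\over\lambda-1}\Big)
={c\over\log^\kappa z}\Big(1+O\Big({1\over\log z}\Big)\Big).$$
Fix $\eta$ with $\beta_\kappa\theta<\eta<1/2$. By \cite[Theorem 1]{Iwaniec} the number to
be estimated is, for large $x$, at least
$c'{\rm Li}(x)V(x^\theta)-\sum_{d<x^\eta}|R_d|$, with $c'>0$.

In case 1 the last sum is $O_A(x/\log^Ax)$ for every $A$, by the Bombieri--Vinogradov
theorem in the weighted form of \cite[Lemma 3.5]{HR}. In case 2 we have
$L\cap\Q(\zeta_d)=\Q$, by ramification. The Chebotarev density theorem under GRH
\cite[Th\'eor\`eme 4]{Serre}, applied to $L(\zeta_d)$, gives
$R_d\ll\rho(d)\sqrt x\log(dx)$. The sum is then $O(x^{1/2+\eta+\epsilon})$, which is again
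negligible. \qed

\section{Proof of Theorems \ref{elem} and \ref{weber}}
In this section $K=B_t$ and $d=\ell^t$. For $a$ coprime to $\ell$, let $\sigma_a$ be the
automorphism of $K$ induced by $\zeta_{\ell^{t+1}}\mapsto\zeta_{\ell^{t+1}}^a$.
\begin{Prop}
\label{generate}
Let $m=\ell^j$ with $1\le j\le t$, and suppose that
\begin{equation}
\label{ineq}
{\varphi(m)\,m\over d+m}<{1\over 2\beta_j}.
\end{equation}
Let $Q$ be divisible by $\ell^{t+1}$ and by all primes up to $m$. Let $a$ be coprime to
$Q$ and such that $\sigma_a$ has order $m$. Then there are infinitely many primes
$p\equiv a({\rm mod~}Q)$ having a prime $\gp|p$ of $K$ such that every prime divisor of
the index of the image of $U$ in $T(\gp)$ divides $Q$.
\end{Prop}
{\it Proof}. Put $\sigma=\sigma_a$ and fix $\theta$ strictly between the two sides of
(\ref{ineq}). If $p\equiv a({\rm mod~}Q)$ and $\gp|p$, then $\sigma$ is the Frobenius
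automorphism of $\gp$, and $T(\gp)=\F_{p^m}^*/\F_p^*$ is cyclic of order $f(p)$, where
$$f(X)={X^m-1\over X-1}=\prod_{i=1}^j\Phi_{\ell^i}(X).$$
Call $p\le x$ exceptional if, for some $\gp|p$, the index of $U$ in $T(\gp)$ has a prime
factor $\lambda\ge x^\theta$ with $\lambda\nmid Q$. By Lemma \ref{sieve} it suffices to
show that the number of exceptional $p$ is $O(x^{1-\epsilon})$ for some $\epsilon>0$.

For $1\le i\le j$ put $n_i=\varphi(\ell^i)$ and
$$U_i=\{u\in U:u^{\Phi_{\ell^i}(\sigma)}=1\},\qquad
\Gamma_i=\{(u,\sigma u,\dots,\sigma^{n_i-1}u):u\in U_i\}.$$
As $\Phi_{\ell^i}(1)=\ell$ is odd, we have $-1\not\in U_i$ and so $U_i$ is free. Since
$K$ is totally real, $(U\otimes\Q)\oplus\Q$ is the regular representation of
${\rm Gal}(K/\Q)$. Hence $U_i$ has rank $r_i=n_id/m$. An element of $U_i$ that is killed
by a non-zero polynomial in $\sigma$ of degree less than $n_i$ is torsion, because
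$\Phi_{\ell^i}$ is irreducible. Thus Lemma \ref{count} applies to $\Gamma_i$.

Let $p$ be exceptional. Then $\lambda|\Phi_{\ell^i}(p)$ for some $i$. As
$\lambda\ne\ell$, the order of $p$ modulo $\lambda$ is $\ell^i$. So the Sylow
$\lambda$-subgroup of $\F_{p^m}^*$ lies in the subgroup $C$ of order $\Phi_{\ell^i}(p)$.
The image of $U$ in $\F_{p^m}^*$ has index divisible by $\lambda$ and hence does not
contain this Sylow subgroup. Since $\sigma u\equiv u^p({\rm mod~}\gp)$, the image of
$U_i$ lies in $C$ and has as many elements as the reduction of $\Gamma_i$. That reduction
therefore has at most $|C|/\lambda\le 2x^{n_i-\theta}$ elements.

By Lemma \ref{count} the number of such $p$ is $O(x^{\alpha_i})$, where
$$\alpha_i=(n_i-\theta)\Big({1\over n_i}+{1\over r_i}\Big)
=\Big(1-{\theta\over n_i}\Big)\Big(1+{m\over d}\Big).$$
We have $\alpha_i<1$ because $\theta>n_im/(d+m)$. \qed

\begin{Prop}
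\label{ellgood}
If $1\le j\le t$ and {\rm (\ref{ineq})} holds for $m=\ell^j$, then some homomorphism
$U\to\Z/\ell^j\Z$ is attainable.
\end{Prop}
{\it Proof}. Let $Q$ be as in Proposition \ref{generate}. Take
$a\equiv 1+\ell^{t+1-j}({\rm mod~}\ell^{t+1})$ and $a\equiv 1$ modulo every other prime
divisor of $Q$. Then $\sigma_a$ has order $m$. For $p\equiv a({\rm mod~}Q)$ the number
$(p^m-1)/(p-1)$ is exactly divisible by $\ell^j$, by (\ref{lte}), and it is congruent to
$m$ modulo the other prime divisors of $Q$. So the primes $\gp$ of Proposition
\ref{generate} are $(\ell^j,Q)$-good. Now use part 1 of Lemma \ref{assemble}. \qed\\

\noindent {\it Proof of Theorem} \ref{elem}. 1) Take $t=3$ and $j=1$. Then (\ref{ineq})
holds, since $(\ell-1)/(\ell^2+1)\le 1/5<1/4$. We claim that for every prime $q$ allowed
in the theorem some $\psi_q:U\to\Z/q\Z$ is attainable. For $q=\ell$ this is Proposition
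\ref{ellgood}. In the other cases it suffices to find a $(q,Q)$-good ideal for every
multiple $Q$ of $q^2\ell^4\ell!$.

Suppose that $q\equiv 1({\rm mod~}\ell)$. Then $\Phi_\ell$ has a simple root modulo $q$, so
there is an integer $a_0$ with $\nu_q(\Phi_\ell(a_0))=1$. Take
$$a\equiv a_0({\rm mod~}q^2),\qquad a\equiv-(1+\ell^3)({\rm mod~}\ell^4),$$
and $a\equiv 1$ modulo the other prime divisors of $Q$. Then $\sigma_a$ has order $\ell$.
For $p\equiv a({\rm mod~}Q)$ the number $\Phi_\ell(p)$ is exactly divisible by $q$. It is
congruent to $\Phi_\ell(-1)=1$ modulo $\ell$ and to $\ell$ modulo the other prime divisors
of $Q$. So Proposition \ref{generate} provides a $(q,Q)$-good ideal.

Suppose that $q=2$. A prime $p\equiv-1({\rm mod~}Q)$ splits completely in $K$, and
$(p-1)/2$ is coprime to $Q$. Let $\tau$ generate ${\rm Gal}(K/\Q)$, choose $\gp|p$ and put
$\ga=\gp\cdot\tau^{-1}\gp$. Then $T(\ga)\cong\F_p^*$, and under this isomorphism a unit $u$
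maps to $u/\tau u$ modulo $\gp$. The units $u/\tau u$ form a group of rank $d-1$. Apply
Lemma \ref{count}, with $n=1$, to a free subgroup of that rank. It shows that the index of
$U$ in $T(\ga)$ is at least $x^{1/5}$ for only $O(x^{4d/(5d-5)})$ primes $p\le x$. Since
$d\ge 27$, this exponent is less than $1$. Lemma \ref{sieve}, with $f=X-1$ and
$\theta=1/5$, now provides a $(2,Q)$-good ideal. This proves the claim.

Write $G=\prod_q(\Z/q\Z)^{k_q}$. Each $\psi_q$ is either zero or surjective. Take $k_q$
copies of it in the first case and $k_q+1$ copies in the second. The resulting map has
cokernel $G$, and we conclude by part 2 of Lemma \ref{assemble} with $\ga_0=\OO_K$.\\
2) Here $q$ is odd, $q\ne\ell$ and $\ell\nmid q-1$. All residue degrees in $K$ are powers
of $\ell$. If $m$ is a power of $\ell$ and $q|b^m-1$, then $b\equiv 1({\rm mod~}q)$, and
so $q\nmid(b^m-1)/(b-1)$ by (\ref{lte}). Apply Theorem \ref{obstr} with $j=1$. \qed\\

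\noindent {\it Proof of Theorem} \ref{weber}. Assume statement 1 and let
$G=\prod_{i=1}^k\Z/\ell^{j_i}\Z$ have exponent $\ell^j>1$. Take $t\ge j$ so large that
(\ref{ineq}) holds for each of $j_1,\dots,j_k$. By Proposition \ref{ellgood} there are
attainable homomorphisms $\psi_i:U\to\Z/\ell^{j_i}\Z$. Let $\ga_0=\ell^a\OO_K$ be as in
Lemma \ref{absorb}. Then $U\to T(\ga_0)$ is surjective and every $\psi_i$ vanishes on its
kernel. Hence $U\to T(\ga_0)\times G$ has cokernel $G$, and Lemma \ref{assemble} gives
statement 2.

Conversely, assume statement 2 and fix $t_0$. If $m$ is a power of $\ell$ and
$\ell|b^m-1$, then $b\equiv 1({\rm mod~}\ell)$. So by (\ref{lte}), Theorem \ref{obstr}
applies to $B_0,\dots,B_{t_0}$ with $q^j=\ell^{t_0+1}$. For large $k$ the group
$(\Z/\ell^{t_0+1}\Z)^k$ must therefore be the class group of an order in some $B_t$ with
$t>t_0$. The class number of this $B_t$ is then a power of $\ell$. It is also coprime to
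$\ell$ \cite[Theorem 10.4]{Washington}, so it equals $1$. As $B_t/B_{t_0}$ is totally
ramified above $\ell$, the class number of $B_{t_0}$ divides that of $B_t$
\cite[Theorem 10.1]{Washington}. \qed

\section{Proof of Theorem \ref{sym}}
Let $K$ be as in the theorem and let $r\ge n/2-1$ be the rank of $U$. Put
$\theta=1/(3\max_{1\le\kappa\le e}\beta_\kappa)$, the maximum being over integers
$\kappa$. We choose $n_0(e)$ so large that $n\ge e+7$, $r>e+1$ and $r>e^2/\theta$.

\begin{Prop} {\rm (GRH)}.
\label{symgood}
Let $q^j>1$ be a prime power dividing $e$. Let $u\in U$ have norm $1$ and not be a $q$th
power in $K$. Then there is an attainable $\psi:U\to\Z/q^j\Z$ with
$\psi(u)\not\equiv 0({\rm mod~}q)$.
\end{Prop}
{\it Proof}. Put $m=q^j$ if $q$ is odd and $m=2$ if $q=2$. Put $f=(X^m-1)/(X-1)$. Let $Q$
be any positive multiple of $4q^{j+1}m!\,{\rm disc}(K)$. If $q$ is odd, take $a=1$. If
$q=2$, take $a\equiv 2^j-1({\rm mod~}2^{j+1})$ and $a\equiv 1$ modulo the odd part of $Q$.
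In both cases every prime $p\equiv a({\rm mod~}Q)$ satisfies $f(p)=q^jw$ with $(w,Q)=1$.

We first choose a Frobenius class. The intersection $\tilde K\cap\Q(\zeta_Q)$ is the
quadratic subfield of $\tilde K$. So there is an automorphism $\sigma$ of
$\tilde K(\zeta_Q)$ that sends $\zeta_Q$ to $\zeta_Q^a$ and acts on $\tilde K$ as one of
the two permutations
$$(1\,2\,\dots\,m),\qquad(1\,2\,\dots\,m)(m+1\ \,m+2),$$
which have opposite signs. It fixes $\zeta_q$ and $v=u_1\cdots u_m$. Let $L$ be obtained
from $\tilde K(\zeta_Q)$ by adjoining the $q$th roots of all units of $\tilde K$. Then
$L/\Q$ is finite, Galois and unramified at the primes not dividing $Q$. By Lemma
\ref{radical} the polynomial $X^q-v$ is irreducible over $\tilde K(\zeta_Q)$. So we can
extend $\sigma$ to $L$ in such a way that it multiplies the roots of this polynomial by
$\zeta_q$. Let $\cal P$ be the set of primes $p\nmid Q$ such that some prime $\gP|p$ of $L$
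has Frobenius automorphism $\sigma$.

For such a $\gP$ put $\gp=\gP\cap\OO_K$. Then $\gp$ has residue degree $m$ and $T(\gp)$ is
cyclic of order $f(p)$. The norm of $u$ from $\OO_K/\gp$ to $\F_p$ is $v$ modulo $\gP$. It
is not a $q$th power in $\F_p$, since Frobenius moves all its $q$th roots. So $u$ is not a
$q$th power modulo $\gp$. As $q|f(p)$, every element of $\F_p^*$ is a $q$th power modulo
$\gp$. Hence $u$ generates $T(\gp)/T(\gp)^{q^j}$.

It remains to control the index. Let $U_0\subseteq U$ be free of rank $r$ and put
$$\Gamma=\{(z_2/z_1,\dots,z_m/z_1):z\in U_0\}.$$
Suppose that $z\in U_0$ and $z_1^{b_1}\cdots z_m^{b_m}=1$ with some $b_i\ne 0$. On applying
the transposition $(i\ n)$ and dividing we get $z_i^{b_i}=z_n^{b_i}$. By double
transitivity $z^{b_i}$ is a rational unit, and so $z=1$. Thus $\Gamma$ has rank $r$ and
satisfies the hypothesis of Lemma \ref{count}.

Since $z_{i+1}/z_1\equiv z^{p^i-1}({\rm mod~}\gP)$ for $1\le i<m$, the reduction of an
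element of $\Gamma$ depends only on the class of $z$ in $T(\gp)$. If $p\le x$ and the index
of $U$ in $T(\gp)$ is at least $x^\theta$, the reduction of $\Gamma$ therefore has at most
$2x^{m-1-\theta}$ elements. By Lemma \ref{count} the number of such $p$ is $O(x^\alpha)$,
where
$$\alpha=(m-1-\theta)\Big({1\over m-1}+{1\over r}\Big)<1-{\theta\over e}+{e\over r}<1.$$
On comparing this with part 2 of Lemma \ref{sieve} we find a prime $p\in\cal P$ for which
$\gp$ is $(q^j,Q)$-good. Now use part 1 of Lemma \ref{assemble}. \qed\\

\noindent {\it Proof of Theorem} \ref{sym}. For each prime $q|e$ we construct attainable
homomorphisms $\psi_{q,j}:U\to\Z/q^j\Z$, $1\le j\le\nu_q(e)$, whose reductions modulo $q$
are linearly independent. Suppose that this has been done for the indices below $j$. The
image in $U/U^q$ of the units of norm $1$ has dimension at least $r-1>j$. So there is a
unit $u\not\in U^q$ of norm $1$ with $\psi_{q,i}(u)\equiv 0({\rm mod~}q)$ for all $i<j$.
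Proposition \ref{symgood}, applied to this $u$, provides $\psi_{q,j}$.

By the linear independence, the map $U\to\prod_{q,j}\Z/q^j\Z$ given by all the
$\psi_{q,j}$ is surjective. Let $G=\prod_{q,j}(\Z/q^j\Z)^{k_{q,j}}$ have exponent dividing
$e$, and take $k_{q,j}+1$ copies of each $\psi_{q,j}$. On subtracting the first copy from
the others we see that the resulting map has cokernel $G$. By part 2 of Lemma
\ref{assemble}, $G$ is the class group of an order in $K$. \qed\\

\noindent {\tt Remark}. GRH enters only through part 2 of Lemma \ref{sieve}, where the
level of distribution has to be independent of the degree of $L$. In Theorems \ref{elem}
and \ref{weber} no power residue condition is imposed on $p$, which is why the
Bombieri--Vinogradov theorem suffices there.

\end{document}
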